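\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\G{\mathbf{G}}
\newcommand\cO{\mathcal{O}}
\newcommand\SL{\operatorname{SL}}
\newcommand\diag{\operatorname{diag}}

\begin{document}

\title{Strongly dense free subgroups from three flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breuillard, Guralnick and Larsen proved that a split semisimple group over a field $K$ has a nonabelian free subgroup in which every nonabelian subgroup is Zariski-dense, provided that $K$ has transcendence degree at least $1$ over $\Q$ or at least $2$ over $\F_p$. We give a short proof by an explicit ping-pong construction, which is the same for all root systems and all characteristics. It applies to every field that is not algebraic over a finite field, and in particular to $\Q$ and $\F_p(t)$.
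\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the Tits alternative \cite{Tits}, a finitely generated linear group which is not virtually solvable has a nonabelian free subgroup. Inside a semisimple algebraic group $G$ over a field $K$ one can ask for much more. A nonabelian free subgroup of $G(K)$ is called \emph{strongly dense} if each of its nonabelian subgroups is Zariski-dense in $G$. (Semisimple groups are understood to be connected and nontrivial.)

This notion is due to Breuillard, Green, Guralnick and Tao \cite{BGGT,BGGT2}, who obtained such subgroups over large algebraically closed fields and applied them to expansion in finite groups of Lie type. Breuillard, Guralnick and Larsen \cite[Theorems 1.1 and 1.2]{BGL} then showed that for split $G$ it suffices that $K$ be transcendental over $\Q$, or of transcendence degree at least $2$ over $\F_p$, and that the pairs generating such subgroups are then Zariski-dense.

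The purpose of this note is to give an elementary proof of both theorems. The proof needs less from the field, and yields the following.

\begin{theorem}\label{main}
Let $K$ be a field which is not algebraic over a finite field, and let $G$ be a split semisimple group over $K$. Then $G(K)$ has a strongly dense free subgroup. Moreover, the pairs in $G(K)\times G(K)$ which generate such a subgroup form a Zariski-dense subset of $G\times G$.
\end{theorem}

The hypothesis on $K$ is necessary, since otherwise $G(K)$ is a torsion group.

We take three flags in general position and play ping-pong near them, with respect to one discrete valuation. The resulting free group acts on a trivalent tree, and the three directions at a vertex correspond to the three flags. The subtree spanned by the axes of a nonabelian subgroup $\Delta$ has a branch point. So after conjugation $\Delta$ contains, for each two of the flags, an element which attracts towards one and repels from the other. It follows that a $\Delta$-invariant subspace of a representation of $G$ becomes invariant, over the residue field, under three fixed one-dimensional tori. These tori generate $G$, and this forces $\Delta$ to be dense.

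The proof in \cite{BGL} also specializes, but to a collection of subgroups built from division algebras. It uses Bruhat--Tits theory to control the specialization, and then goes through the simple types with the help of results on maximal subgroups and small representations. Type $C_2$ in characteristic $3$ and products of simple groups need further arguments. None of this is required here, and neither is the Tits alternative or the dominance of word maps used in \cite{BGGT}. We rely only on the basic structure of split groups and on elementary facts about trees.

Several of our ingredients have precedents. The closest is the treatment of the special affine group of the plane in an appendix to \cite{BGGT2}, where a subgroup of a free group is conjugated so that its words end in at least three different letters, by an argument credited there to Delzant. Lemma~\ref{tripod} is a variant of this. The idea of proving strong density by degeneration comes from \cite{BGGT,BGL}. Ping-pong with flags in general position goes back to Tits \cite{Tits} and was developed by Benoist \cite{Benoist}. We also mention that a method for finding strongly dense free subgroups inside a given dense subgroup, valid in a large class of cases, was announced in \cite{Talk}. That question \cite[Problem 1]{BGGT} is not addressed here, nor are the results of \cite{BGL} on affine groups and surface groups.

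The central step is Theorem~\ref{criterion}, which deduces the density of a subgroup from congruence conditions on three of its elements.

\section{Chevalley Groups}

Every split semisimple group over a field arises by base change from a split semisimple group scheme over $\Z$. For the rest of the paper $G$ denotes such a group scheme. It is smooth and affine, with geometrically connected fibers. The facts recalled in this section can be found in \cite[II.1]{Jantzen}. For groups over an algebraically closed field we refer to \cite{Springer}.

Let $T$ be a split maximal torus, $B=TU$ and $B^-=TU^-$ opposite Borel subgroups, and $\Pi$ the set of simple roots. Let $x_\alpha\colon\G_a\to U_\alpha$ parametrize the root subgroups. As a scheme, $U$ is the product of the $U_\alpha$ with $\alpha>0$, so it is an affine space. For $\alpha\in\Pi$ the $\alpha$-coordinate is a homomorphism $\xi_\alpha\colon U\to\G_a$.

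Fix $w\in N_G(T)(\Z)$ representing the longest element $w_0$ of the Weyl group. Then $w^2\in T(\Z)$, and conjugation by $w$ exchanges $U$ and $U^-$. The product map $U^-\times T\times U\to G$ is an open immersion, and hence so is $U^-\times Tw\times U^-\to G$.

The rule $\alpha^*=-w_0\alpha$ defines an involution of $\Pi$. Number its orbits $1,\ldots,r$, and let $\nu$ be the index of the cocharacter lattice of $T$ in the coweight lattice. We define a cocharacter $\lambda\colon\G_m\to T$ by setting $\langle\alpha,\lambda\rangle=\nu(r+j)$ for $\alpha$ in the $j$th orbit. Then
\begin{equation}\label{symmetric}
w_0\lambda=-\lambda,\qquad \langle\alpha,\lambda\rangle>0\ \text{ for every positive root }\alpha.
\end{equation}
The ratio of any two of the numbers $r+j$ is less than $2$. So for $\alpha,\beta\in\Pi$ and an integer $m$,
\begin{equation}\label{ratio}
\langle\alpha,\lambda\rangle=m\langle\beta,\lambda\rangle\quad\Longrightarrow\quad m=1\ \text{ and }\ \beta\in\{\alpha,\alpha^*\}.
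\end{equation}

\section{Three Generating Tori}

In this section $k$ is an algebraically closed field, groups are identified with their $k$-points, and $S=\lambda(k^\times)$. We show that three particular conjugates of $S$ generate $G$.

\begin{definition}
An element $u\in U$ is \emph{admissible} if $u=vnv'$ with $v,v'\in U^-$ and $n\in Tw$, and none of the following quantities is zero:
\begin{equation}\label{quantities}
\xi_\alpha(u)\quad(\alpha\in\Pi),\qquad\qquad \alpha(n^2)-\alpha^*(n^2)\quad(\alpha\in\Pi,\ \alpha\ne\alpha^*).
\end{equation}
\end{definition}

The three flags of the introduction are the points $B$, $wB$ and $uwB=vB$ of $G/B$. For $\SL_3$ one finds $n^2=\diag(\theta^{-1},\theta^2,\theta^{-1})$, where $\theta=(u_{12}u_{23}-u_{13})/u_{13}$ is their classical triple ratio. In that case the condition on $n^2$ prevents the three flags from being tangent flags of one conic.

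\begin{lemma}\label{exist}
The admissible elements form a nonempty open subset of $U$.
\end{lemma}

\begin{proof}
We first show that every $n\in Tw$ occurs in a factorization $u=vnv'$ of some $u\in U$. We use products along a reduced word, as in \cite{Lusztig}. Let $w_0=s_1\cdots s_N$ be a reduced expression, with $s_i$ the reflection in $\alpha_i\in\Pi$. The identity
$$\begin{pmatrix}1&c\\0&1\end{pmatrix}=\begin{pmatrix}1&0\\c^{-1}&1\end{pmatrix}\begin{pmatrix}0&c\\-c^{-1}&0\end{pmatrix}\begin{pmatrix}1&0\\c^{-1}&1\end{pmatrix}$$
shows that $x_{\alpha_i}(c)\in U^-\alpha_i^\vee(c)\dot s_iU^-$ for all $c\ne0$, where $\dot s_i$ is a fixed representative of $s_i$. Recall that $n_1U^-n_2\subset U^-n_1n_2U^-$ whenever $n_1,n_2\in N_G(T)$ represent Weyl group elements whose lengths add. For $c_1,\ldots,c_N\in k^\times$ we therefore have $x_{\alpha_1}(c_1)\cdots x_{\alpha_N}(c_N)\in U^-nU^-$, where
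$$n=\beta_1^\vee(c_1)\cdots\beta_N^\vee(c_N)\,\dot s_1\cdots\dot s_N,\qquad \beta_i=s_1\cdots s_{i-1}\alpha_i.$$
The $\beta_i$ run through all positive roots, and the images of the $\beta_i^\vee$ generate $T$. So $n$ runs through $Tw$.

In particular $U\cap U^-TwU^-$ is a nonempty open subset of the irreducible variety $U$. The quantities \eqref{quantities} are regular functions on it, and it remains to see that none vanishes identically. This is clear for $\xi_\alpha$. If $\alpha\ne\alpha^*$, then $\chi=\alpha-\alpha^*$ is a nontrivial character fixed by $w_0$. For $n=\tau w$ with $\tau\in T$ we get $\chi(n^2)=\chi(\tau)^2\chi(w^2)$, which is not constant in $\tau$.
\end{proof}

Let $Q=\{1,p,p^2,\ldots\}$ if $k$ has characteristic $p>0$, and $Q=\{1\}$ otherwise.

\begin{lemma}\label{additive}
Every homomorphism of algebraic groups $f\colon U\to\G_a$ is a linear combination of the functions $\xi_\alpha^q$, with $\alpha\in\Pi$ and $q\in Q$.
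\end{lemma}

\begin{proof}
Each $f\circ x_\alpha$ is an additive polynomial, so it involves only exponents in $Q$. The homomorphism $f-\sum_{\alpha\in\Pi}f\circ x_\alpha\circ\xi_\alpha$ vanishes on the closed subgroup $U'$ generated by the simple root subgroups. It is therefore enough to recall why $U'=U$. For $\alpha\in\Pi$, the closure $P_\alpha$ of $U_\alpha B^-$ is a parabolic subgroup, and these subgroups generate $G$. The closure $X$ of $U'B^-$ contains $U'P_\alpha=U'B^-P_\alpha$, so $XP_\alpha\subset X$ for each $\alpha$. Hence $X=G$ and $\dim U'=\dim U$.
\end{proof}

\begin{proposition}\label{generate}
Let $u=vnv'$ be admissible. If a closed subgroup $L$ of $G$ contains $S$, $uSu^{-1}$ and $vSv^{-1}$, then $L=G$.
\end{proposition}

\begin{proof}
Suppose that $x$ lies in $U$ or in $U^-$ and that $xSx^{-1}\subset L$. Then $x\in L$. Indeed, by \eqref{symmetric} the curve $c\mapsto x\lambda(c)x^{-1}\lambda(c)^{-1}$ in $L$ extends to $c=0$ or to $c=\infty$, where it takes the value $x$.

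This gives $u,v\in L$, and so $nv'\in L$. Since $n$ normalizes $S$, we have $v'^{-1}Sv'=(nv')^{-1}S(nv')\subset L$, and the same observation gives $v'\in L$. Thus $n\in L$. As $U$ and $nUn^{-1}=U^-$ generate $G$, it suffices to prove that $M=L\cap U$ is all of $U$.

The group $D=L\cap T$ normalizes $M$ and contains $S$ and $n^2$. We claim that the characters $q\alpha$, for $(q,\alpha)\in Q\times\Pi$, have distinct restrictions to $D$. Suppose that $q\alpha$ and $q'\beta$ agree on $D$, with $q\le q'$. Restricting to $S$ and using \eqref{ratio}, we get $q=q'$ and $\beta\in\{\alpha,\alpha^*\}$. The $q$th power map of $k$ is injective, so $\alpha(n^2)=\beta(n^2)$, and admissibility gives $\alpha=\beta$.

Now assume $M\ne U$. Since $U$ is nilpotent, the closed normal subgroup $M[U,U]$ is also proper. The quotient by it is a nontrivial connected unipotent group, so it maps onto $\G_a$. The vector space of homomorphisms $U\to\G_a$ vanishing on $M$ is therefore nonzero. It is stable under conjugation by $D$. By Lemma~\ref{additive} it lies in the span of the $\xi_\alpha^q$, and by the claim these are eigenvectors for distinct characters of $D$. Hence it contains some $\xi_\alpha^q$. This is impossible, because $u\in M$ and $\xi_\alpha(u)\ne0$.
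\end{proof}

\section{A Criterion for Density}

Throughout this section, $\cO$ is a discrete valuation ring with fraction field $K$ and uniformizer $\pi$, and $k$ is an algebraic closure of $\cO/\pi\cO$. A bar denotes reduction modulo $\pi$, and $S=\lambda(k^\times)$ as before. Put
$$J=\ker\bigl(G(\cO)\to G(k)\bigr),\qquad d=\lambda(\pi)^{-1},\qquad C=\bigcup_{m\ge1}J\,d^m\,T(\cO)\,J.$$
All the ping-pong we need is contained in the next lemma. Its proof is the usual computation with the Iwahori factorization of $J$.

\begin{lemma}\label{semigroup}
The set $C$ has the following properties.
\begin{enumerate}
\item $C\cap G(\cO)=\emptyset$ and $C^{-1}=wCw^{-1}$.
\item $B(\cO)\,C\,B^-(\cO)=C$.
\item $CC\subset C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $d^m\notin G(\cO)$ for $m\ge 1$, and because conjugation by $w$ preserves $J$ and $T(\cO)$ and inverts $d$. By \eqref{symmetric}, for $m\ge1$ we have
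$$d^{-m}U(\cO)d^m\subset J,\qquad d^mU^-(\cO)d^{-m}\subset J.$$
As $J$ is normal in $G(\cO)$, this gives (2). An element of $J$ reduces to a point of the open subscheme $U^-TU$. Since $\cO$ is local, it lies in $U^-(\cO)T(\cO)U(\cO)$. Hence $d^mJd^{m'}\subset Jd^{m+m'}T(\cO)J$ for $m,m'\ge1$, which gives (3).
\end{proof}

Let $V$ be a representation of $G_\cO$ on a free $\cO$-module of finite rank, and let $W$ be a subspace of $V\otimes K$. Then $W\cap V$ is a direct summand of $V$, so $\overline W=(W\cap V)\otimes k$ is a subspace of $V\otimes k$ of the same dimension as $W$.

\begin{lemma}\label{limit}
Let $h\in G(\cO)$. If $W$ is invariant under some element of $hCh^{-1}$, then $\overline W$ is invariant under $\bar hS\bar h^{-1}$.
\end{lemma}

\begin{proof}
Replacing $W$ by $h^{-1}W$, we may assume $h=1$. Passing to the exterior power of degree $\dim W$, we may assume $W=Ky$ with $y\in V\setminus\pi V$. The hypothesis then says that $g\,d^m\tau\,g'y=ay$ for some $g,g'\in J$, $\tau\in T(\cO)$, $m\ge1$ and $a\in K^\times$. In other words,
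$$d^m\tau\,y'=ay'',\qquad\text{where } y'=g'y\ \text{ and }\ y''=g^{-1}y.$$
Both $y'$ and $y''$ are congruent to $y$ modulo $\pi V$. Decompose $V=\bigoplus V_\chi$ into weight spaces for $T$. If $\bar y_\chi\ne0$, then neither $y'_\chi$ nor $y''_\chi$ is divisible by $\pi$, so $a$ has the same valuation as $\chi(d^m\tau)$, namely $-m\langle\chi,\lambda\rangle$. Thus $\langle\chi,\lambda\rangle$ takes one value on all weights occurring in $\bar y$, and $\bar y$ is an eigenvector of $S$.
\end{proof}

We say that $u\in U(\cO)$ is \emph{admissible over $\cO$} if $u=vnv'$ with $v,v'\in U^-(\cO)$ and $n\in T(\cO)w$, and the quantities \eqref{quantities} are units. Then $\bar u=\bar v\bar n\bar v'$ is admissible.

\begin{theorem}\label{criterion}
Let $u=vnv'$ be admissible over $\cO$. A subgroup $\Delta$ of $G(K)$ which meets each of $C$, $uCu^{-1}$ and $vCv^{-1}$ is Zariski-dense in $G_K$.
\end{theorem}

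\begin{proof}
Suppose that a nonzero $f\in K[G]$ vanishes on $\Delta$. Since $\cO[G]$ is a noetherian domain in which $\pi$ is not a unit, we can scale $f$ so that $f\in\cO[G]$ and $\bar f\ne0$ in $k[G]$. Let $G$ act on $\cO[G]$ by right translation. This action is locally finite \cite[I.2.13]{Jantzen}, so $f$ lies in a subrepresentation $V$ which is finitely generated over $\cO$. Being torsion-free, $V$ is free.

The space $W$ of functions in $V\otimes K$ which vanish on $\Delta$ is $\Delta$-invariant. By Lemma~\ref{limit}, the stabilizer of $\overline W$ in $G(k)$ contains $S$, $\bar uS\bar u^{-1}$ and $\bar vS\bar v^{-1}$. By Proposition~\ref{generate} it is all of $G(k)$. The image of $\overline W$ in $k[G]$ is thus a translation-invariant space of functions vanishing at the identity, so it is zero. But it contains $\bar f$.
\end{proof}

\section{Subgroups of a Free Group}

Let $\Lambda=\langle\sigma_1,\sigma_2,\sigma_3\mid\sigma_1^2=\sigma_2^2=\sigma_3^2=1\rangle$. Each element is given by a unique reduced word, that is, a word in which adjacent letters differ. The elements of even length form a subgroup $F$, which is free on $\sigma_1\sigma_2$ and $\sigma_3\sigma_2$. We say that a nontrivial element has \emph{type $(i,j)$} if its reduced word begins with $\sigma_i$ and ends with $\sigma_j$.

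\begin{lemma}\label{tripod}
If $\Delta$ is a nonabelian subgroup of $F$, there exists $\gamma\in\Lambda$ such that $\gamma^{-1}\Delta\gamma$ contains elements of every type $(i,j)$ with $i\ne j$.
\end{lemma}

\begin{proof}
The Cayley graph of $\Lambda$ is a trivalent tree whose ends are the infinite reduced words. The group $F$ acts on it freely and without inversions. So each $z\in F\setminus\{1\}$ translates along an axis \cite[I.6.4]{Serre}, whose two ends $z^+$ and $z^-$ are the limits of the reduced words of $z^N$ and $z^{-N}$ as $N\to\infty$. The stabilizer in $F$ of an end is abelian: translation towards that end is a homomorphism to $\Z$, and an element of its kernel fixes a vertex and is trivial.

Choose non-commuting $x,y\in\Delta$. The four ends $x^\pm,y^\pm$ are then distinct. Writing $z_1,z_2,z_3$ for $x,x^{-1},y$, we see that the $z_i^+$ are distinct and so are the $z_i^-$. Let $\gamma$ be the center of the tripod with ends $z_1^+,z_2^+,z_3^+$. After replacing each $z_i$ by $\gamma^{-1}z_i\gamma$ and renumbering, $z_i^+$ begins with $\sigma_i$.

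Let $i\ne j$. The number of cancellations in the product $z_i^N\cdot z_j^{-N}$ is the length of the common initial segment of $z_i^{-N}$ and $z_j^{-N}$. It is bounded, since $z_i^-\ne z_j^-$. For large $N$ the product therefore has type $(i,j)$.
\end{proof}

\section{Main Theorem}

We now write down the free group, and then deduce Theorem~\ref{main}.

\begin{proposition}\label{explicit}
Let $\cO$ be a discrete valuation ring with fraction field $K$ and uniformizer $\pi$, let $d=\lambda(\pi)^{-1}$, and let $u$ be admissible over $\cO$. Then
$$d^2\qquad\text{and}\qquad u\,(wd)\,u^{-1}(wd)^{-1}$$
freely generate a strongly dense subgroup of $G(K)$.
\end{proposition}

\begin{proof}
Put $E=Cw$ and $\Omega=B(\cO)wB(\cO)$. By Lemma~\ref{semigroup} and the fact that $w^2\in T(\cO)$, the set $E$ is disjoint from $G(\cO)$, is stable under multiplication by $B(\cO)$ on both sides, and satisfies
\begin{equation}\label{E}
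E^{-1}=Cw^{-1}=E,\qquad E\,\Omega\,E=Cw^2Cw\subset E.
\end{equation}
Write $u=vnv'$, and let $g_1=1$, $g_2=w$ and $g_3=uw$. Note that
$$g_3=v\,(nw)(w^{-1}v'w)\in vB(\cO).$$
Hence $g_2^{-1}g_3\in(w^{-1}vw)w^{-1}B(\cO)\subset\Omega$. Clearly $g_1^{-1}g_2$ and $g_1^{-1}g_3$ lie in $\Omega$ too. As $\Omega^{-1}=\Omega$, we have $g_i^{-1}g_j\in\Omega$ whenever $i\ne j$.

Set $e_i=g_i\,dw\,g_i^{-1}$, so that $e_i^{\pm1}\in g_iEg_i^{-1}$. Define maps $\rho_+,\rho_-\colon\Lambda\to G(K)$ by
$$\rho_\pm(\sigma_{i_1}\sigma_{i_2}\sigma_{i_3}\cdots)=e_{i_1}^{\pm1}e_{i_2}^{\mp1}e_{i_3}^{\pm1}\cdots,$$
with alternating exponents. They are well defined, since deleting a subword $\sigma_i\sigma_i$ does not change the right side, and they restrict to homomorphisms on $F$. Applying \eqref{E} along a reduced word, we obtain
\begin{equation}\label{type}
\rho_\pm(z)\in g_iEg_j^{-1}\qquad\text{for every $z$ of type }(i,j).
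\end{equation}
These sets are disjoint from $G(\cO)$, so $\rho_+$ is injective on $F$. Since $e_1=dw$, $e_2=wd$ and $e_3=ue_2u^{-1}$, it sends $\sigma_1\sigma_2$ and $\sigma_3\sigma_2$ to the two elements in the statement.

Let $\Delta$ be a nonabelian subgroup of $F$, and choose $\gamma$ as in Lemma~\ref{tripod}. Then
$$\rho_+(\gamma)^{-1}\rho_+(\Delta)\rho_+(\gamma)=\rho_\pm(\gamma^{-1}\Delta\gamma),$$
where the sign is $+$ if $\gamma\in F$ and $-$ otherwise. By \eqref{type} and Lemma~\ref{semigroup}(2), this group meets each of the sets
$$g_1Eg_2^{-1}=C,\qquad g_1Eg_3^{-1}=Cu^{-1}=uCu^{-1},\qquad g_3Eg_2^{-1}=vC=vCv^{-1}.$$
It is Zariski-dense by Theorem~\ref{criterion}, and hence so is $\rho_+(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The field $K$ has a subfield $K_0$ isomorphic to $\Q$ or to $\F_p(t)$. As $K_0$ is infinite and $U$ is an affine space, Lemma~\ref{exist} provides an admissible $u\in U(K_0)$. Its factors $v,n,v'$ are defined over $K_0$, because $U^-\times Tw\times U^-\to G$ is an open immersion.

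The field $K_0$ has infinitely many discrete valuation rings, and a given nonzero element is a unit in all but finitely many of them. So $u$ is admissible over all but finitely many of them, and Proposition~\ref{explicit} gives a strongly dense free subgroup $\Gamma$ of $G(K_0)$. Zariski density of a set of $K_0$-points is preserved by extension of scalars, so $\Gamma$ is strongly dense over $K$.

The last assertion follows as in \cite{BGL}. The set $\Gamma\times\Gamma$ is dense in the irreducible variety $G_K\times G_K$, and so is its intersection with the nonempty open set of non-commuting pairs. Every pair in this intersection generates a nonabelian subgroup of $\Gamma$, which is again free and strongly dense.
\end{proof}

We remark that when $K_0=\Q$ we may choose $u\in U(\Z)$. The two elements of Proposition~\ref{explicit}, with $\pi=\ell$, then generate a strongly dense free subgroup of $G(\Z[1/\ell])$ for all but finitely many primes $\ell$.

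\end{document}
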